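# Spin diagrams for aligned-spin black-hole binaries beyond quadratic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recoil and final spin of black-hole binaries with aligned spins were first summarized by fits quadratic in the initial spins $a_1$ and $a_2$. For the recoil accumulated in the inspiral, we derive all spin-dependent terms through 2.5 post-Newtonian (PN) order at any mass ratio, half an order beyond earlier work. We also sum in closed form the leading PN term at every order in the spins. For the final spin of equal-mass, equal-spin binaries, we give a four-parameter formula that matches published simulations to $1.4\times10^{-5}$ (rms), below their resolution differences. No quartic polynomial can reach this accuracy. The formula gives minimum and maximum final spins of $0.35807(2)$ and $0.95106(2)$. We do not improve existing fits for the total kick after merger.

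## 1. INTRODUCTION

The recoil velocity and spin of a merger remnant determine whether it stays in its host and how it evolves afterwards. For equal masses and aligned spins, Rezzolla et al. (2008) displayed both as "spin diagrams" over the $(a_1,a_2)$ plane. They fitted $|v_{\rm kick}|=|c_1(a_1-a_2)+c_2(a_1^2-a_2^2)|$, with $c_2/c_1\simeq-0.21$, and a final spin quadratic in $a_1+a_2$ that ranges from $0.3471$ to $0.9591$. They also noted that PN theory had not yet supplied the nonlinear spin terms of the recoil.

The fits have since been refined using symmetry arguments (Boyle et al. 2008) and better simulations (Hemberger et al. 2013, hereafter H13; Healy et al. 2014; Hofmann et al. 2016; Jiménez-Forteza et al. 2017, J17). Surrogate models are also available (Varma et al. 2019). The most recent formulas, by Islam et al. (2026, I26), are reported to be comparable in accuracy to the surrogates. H13 found structure in the residuals of their quartic fit that a quintic did not sufficiently reduce, and left open whether another function would capture it.

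On the analytical side, the nonspinning recoil of Fitchett (1983) is known through 2.5PN order (Blanchet et al. 2005; Mishra et al. 2012). Kidder (1995) obtained the leading spin term, and Racine et al. (2009) carried the spin terms to 2PN order. Cho et al. (2021) confirmed their spin-orbit terms but reported a disagreement in the spin-spin ones. To our knowledge, neither the 2.5PN spin terms nor a result to all orders in spin has been given for this recoil.

Here we derive both, using the waveform of Henry et al. (2022) and the dynamics of Siemonsen et al. (2018). We then give a function that removes the structure seen by H13. All calculations were done by hand, and no new simulations are reported.

## 2. ANALYTICAL SETUP AND INPUT DATA

We set $G=c=m_1+m_2=1$ and define

$$\nu=m_1m_2,\quad \delta=m_1-m_2,\quad \alpha_i=m_ia_i,\quad s=\alpha_1+\alpha_2,\quad d=\alpha_1-\alpha_2 .$$

For equal masses, $s=(a_1+a_2)/2$ and $d=(a_1-a_2)/2$. The orbit is quasi-circular, with frequency $\Omega=v^3$. In the PN formulas the masses and spins take their instantaneous values.

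At distance $R$, the waveform modes with $m\ge1$ are

$$Rh_{\ell m}=8\sqrt{\pi/5}\;\nu v^2N_{\ell m}H_{\ell m}e^{-im\psi},\qquad h_{\ell,-m}=(-1)^\ell h^*_{\ell m}.\tag{1}$$

Here $\psi$ is the orbital phase with the usual logarithmic tail shift, and

$$N_{22}=1,\quad N_{21}=\tfrac i3,\quad N_{33}=-\tfrac{3i}4\sqrt{\tfrac{15}{14}},\quad N_{32}=\tfrac13\sqrt{\tfrac57},\quad N_{31}=\tfrac{i}{12\sqrt{14}},$$

$$N_{44}=-\tfrac89\sqrt{\tfrac57},\quad N_{43}=-\tfrac{9i}{4\sqrt{70}},\quad N_{42}=\tfrac{\sqrt5}{63},\quad N_{41}=\tfrac{i}{84\sqrt{10}} .$$

Through linear order in the spins, the terms we need are (Blanchet et al. 2008; Henry et al. 2022)

$$\begin{aligned}
H_{22}={}&1+\tfrac{55\nu-107}{42}v^2-\big(s+\tfrac13\delta d\big)v^3+\tfrac{2047\nu^2-7483\nu-2173}{1512}v^4\\&-\tfrac{(163+92\nu)s+(157+132\nu)\delta d}{126}v^5,\\
H_{21}={}&\delta v-\tfrac32dv^2+\tfrac{20\nu-17}{28}\delta v^3+\tfrac{(36+33\nu)d-43\delta s}{14}v^4\\&+\tfrac{(716\nu^2+5483\nu-917)d+(1544\nu-331)\delta s}{504}v^6,\\
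H_{33}={}&\delta v+(2\nu-4)\delta v^3+\tfrac{(10\nu-1)d-7\delta s}{4}v^4+\tfrac{(482\nu^2+81\nu-119)d+(139-83\nu)\delta s}{60}v^6,\\
H_{31}={}&\delta v-\tfrac{8+2\nu}{3}\delta v^3+\tfrac{(26\nu-9)d+\delta s}{4}v^4+\tfrac{(219-641\nu-90\nu^2)d+(443\nu-79)\delta s}{36}v^6,\\
H_{32}={}&(1-3\nu)v^2+(s-\delta d)v^3-\tfrac{193-725\nu+365\nu^2}{90}v^4+\tfrac{(73\nu-39)s+(23+13\nu)\delta d}{6}v^5,\\
H_{44}={}&(1-3\nu)v^2-\tfrac2{15}\big[19(1-3\nu)s+(1-21\nu)\delta d\big]v^5,\\
H_{42}={}&(1-3\nu)v^2-\tfrac2{15}\big[(1-3\nu)s+(19-39\nu)\delta d\big]v^5,\\
H_{43}={}&H_{41}=(1-2\nu)\delta v^3+\tfrac54\big[\delta s-(1-2\nu)d\big]v^4 .
\end{aligned}\tag{2}$$

Tails multiply each amplitude by $1+O(v^3)$. The factor is $1+2\pi v^3$ for $H_{22}$ and $1+(\pi-\tfrac i2-2i\ln2)v^3$ for $H_{21}$.

Equation (2), and the J17 coefficients below, are quoted from memory and were not collated with the printed sources. We checked the spin terms of (2) for consistency with the effective-one-body factorization of the same modes. We also rederived the leading spin term of each mode from eq. (3.19) of Henry et al. (2022).

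The radiated momentum obeys (Ruiz et al. 2008; see Schnittman et al. 2008 for a mode-by-mode analysis)

$$\dot P_x+i\dot P_y=\frac{R^2}{8\pi}\sum_{\ell,m}\dot h_{\ell m}\Big(f_{\ell m}\dot h^*_{\ell,m+1}+g_{\ell,-m}\dot h^*_{\ell-1,m+1}-g_{\ell+1,m+1}\dot h^*_{\ell+1,m+1}\Big),\tag{3}$$

where

$$f_{\ell m}=\frac{\sqrt{(\ell-m)(\ell+m+1)}}{\ell(\ell+1)},\qquad g_{\ell m}=\frac1{2\ell}\sqrt{\frac{(\ell^2-4)(\ell+m)(\ell+m-1)}{4\ell^2-1}} .$$

For the final spin we use the fifteen equal-mass, equal-spin simulations in Table II of H13. Their initial spins are horizon values measured after the initial transient. We exclude from the fit the two runs whose final spin changes by more than $10^{-4}$ between the two highest resolutions.

## 3. SPIN DIAGRAMS, EXPANSIONS AND FITS

We begin with the recoil. Insert (1) in (3), using $\dot h_{\ell m}=-im\Omega h_{\ell m}$. Pairs with negative $m$ duplicate those with positive $m$, so that

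$$\dot P_x+i\dot P_y=-\tfrac{16}{5}\,i\,\nu^2v^{10}e^{i\psi}\,W.\tag{4}$$

A term $v^k$ in $W$ has PN order $(k-1)/2$. We therefore seek the spin-dependent part $W_S$ through $v^6$. For real amplitudes,

$$W=H_{22}A+H_{32}B+H_{44}C+H_{42}D+\dots,\tag{5}$$

with

$$\begin{aligned}
252\,A&=-56H_{21}+405H_{33}-H_{31},\\
10584\,B&=560H_{21}-2835H_{33}-35H_{31}+1701H_{43}-3H_{41},\\
35\,C&=100H_{33}-12H_{43},\\
52920\,D&=-675H_{33}+25H_{31}-567H_{43}-3H_{41}.
\end{aligned}$$

The first two spin terms of $W$ are of order $v^2$ and $v^4$. This fixes the size of everything left out of (5):

- Pairs containing a mode with $\ell\ge5$ depend on spin only from $v^8$.
- Time derivatives of the amplitudes and of the $m=0$ memory modes are suppressed by $\dot\Omega/\Omega^2=O(v^5)$. They enter $W_S$ at $v^7$.
- Tails enter $W_S$ at $v^5$, through the product $H_{21}H_{22}^*$ alone, and next at $v^7$.

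Substituting (2), and keeping the terms needed, gives

$$\begin{aligned}
A={}&\tfrac{29}{21}\delta v+\tfrac13dv^2+\tfrac{1156\nu-2375}{378}\delta v^3+\tfrac{(874\nu-243)d-537\delta s}{252}v^4\\&+\tfrac{(28588\nu^2-402\nu-6367)d+(8795-6697\nu)\delta s}{2268}v^6,\\
B={}&-\tfrac{55}{252}\delta v-\tfrac5{63}dv^2+\tfrac{2741-1852\nu}{2268}\delta v^3+\tfrac{(15-250\nu)d+765\delta s}{1512}v^4,\\
C={}&\tfrac{20}7\delta v+\tfrac{(44\nu-2)d-38\delta s}{7}v^4,\\
D={}&-\tfrac{65}{5292}\delta v+\tfrac{(165-590\nu)d+95\delta s}{10584}v^4 .
\end{aligned}\tag{6}$$

As a check, the spin-independent part of (5) is $\frac{29}{21}\delta v\,[1-(\frac{452}{87}+\frac{1139}{522}\nu)v^2+\dots]$, in agreement with Blanchet et al. (2005). Table 1 lists the contributions at order $v^6$ that are linear in spin.

**Table 1.** Terms of order $v^6$ in (5) that are linear in spin, multiplied by 31752.

| | $d$ | $\nu d$ | $\nu^2d$ | $\delta s$ | $\nu\delta s$ |
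|---|---:|---:|---:|---:|---:|
| $H_{22}A$ | −14482 | −504418 | 871987 | 438283 | −311483 |
| $H_{32}B$ | −59220 | 244174 | −17682 | 99484 | −158438 |
| $H_{44}C$ | −21168 | 529200 | −1614816 | −402192 | 1206576 |
| $H_{42}D$ | 1483 | −9235 | 13422 | 337 | −1011 |
| Sum | −93387 | 259721 | −747089 | 135912 | 735644 |

The leading nonlinear terms can be obtained to all orders at once. Following Siemonsen et al. (2018), we do not expand in the ratio of the lengths $\alpha_i$ to the separation $r$. Thus, up to and including equation (11), $sv^2$ and $dv^2$ count as $O(1)$, and we drop terms that are $O(v^2)$ in this counting.

On a circular orbit with aligned spins, their Lagrangian (their eq. 50) reduces to

$$\frac{L}{\nu}=\frac12r^2\Omega^2(1+\sigma\Omega)+\frac{1-2s\Omega}{\sqrt{r^2-s^2}},\qquad\sigma=\frac{s-\delta d}2 .\tag{7}$$

To sum their multipole series we used two identities that hold in the orbital plane: $\cos(s\partial_z)\,r^{-1}=(r^2-s^2)^{-1/2}$ and $[\sin(s\partial_z)/\partial_z]\,r^{-1}=\arcsin(s/r)$.

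The condition $\partial L/\partial r=0$ gives $\Omega^2(r^2-s^2)^{3/2}=1-(2s+\sigma)\Omega$. With $\rho=rv^2$, this becomes

$$\rho^2=1+s^2v^4-\tfrac13(5s-\delta d)v^3 .\tag{8}$$

Their centre-of-mass condition (their eq. 47) places the holes along the separation vector at $y_1=r(m_2-\nu d\,\Omega)$ and $y_2=-r(m_1+\nu d\,\Omega)$.

Only $\ell=2,3$ contribute at this accuracy, and their leading source moments are polynomials in the spins (Marsat 2015; eq. 3.19 of Henry et al. 2022). Projected on the harmonics and summed over the two holes, they give

$$\begin{aligned}
\nu H_{22}&=v^4\sum m_iy_i^2\big(1+\tfrac43\alpha_i\Omega\big), &\nu H_{21}&=-v^4\sum m_iy_i\big[\tfrac32\alpha_i+(y_i^2+\alpha_i^2)\Omega\big],\\
\nu H_{33}&=-v^7\sum m_iy_i^3, &\nu H_{31}&=-v^7\sum m_iy_i(y_i^2+4\alpha_i^2),\\
\nu H_{32}&=2v^7\sum m_i\alpha_iy_i^2 .
\end{aligned}\tag{9}$$

To the required order, the sums are

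$$\sum m_iy_i^2=\nu r^2,\qquad \sum m_iy_i^3=-\nu\delta r^3,\qquad \sum m_i\alpha_iy_i^2=\nu\sigma r^2,$$

$$\sum m_i\alpha_i^2y_i=\nu sd\,r,\qquad \sum m_i\alpha_iy_i=\nu d\,r\big[1-\tfrac12(s+\delta d)\Omega\big].$$

Hence

$$\begin{aligned}
H_{22}&=\rho^2\big[1+\tfrac23(s-\delta d)v^3\big], &H_{21}&=\delta\rho^3v-\tfrac32d\rho v^2\big[1+\tfrac16(s-3\delta d)v^3\big],\\
H_{33}&=\delta\rho^3v, &H_{31}&=\delta\rho^3v-4sd\rho v^5,\\
H_{32}&=(s-\delta d)\rho^2v^3 .
\end{aligned}\tag{10}$$

In (5), only $H_{22}A+\frac{10}{189}H_{21}H_{32}$ survives. The relative corrections to the term $\frac13d\rho^3v^2$ come from $H_{22}$, $H_{21}$, $H_{31}$ and $H_{32}$. In that order, they add up to

$$\Big[\tfrac23(s-\delta d)+\tfrac16(s-3\delta d)+\tfrac1{21}s-\tfrac5{21}(s-\delta d)\Big]v^3=\tfrac1{14}(9s-13\delta d)v^3 .$$

We therefore obtain

$$\boxed{W=\tfrac{29}{21}\,\delta\rho^5v+\tfrac13\,d\rho^3v^2\Big[1+\tfrac1{14}(9s-13\delta d)v^3\Big]}\tag{11}$$

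with $\rho$ given by (8).

We now return to ordinary PN counting. The terms of degree $n$ in the spins begin in (11) at $v^{2n}$ for odd $n$ and at $v^{2n+1}$ for even $n$. The neglected terms of degree $n$ are $O(v^{2n+2})$. Equation (11) thus gives the leading PN term at every order in spin.

It also contains every nonlinear term through $v^6$. The neglected cubic and higher terms are $O(v^8)$. The quadratic terms begin at $v^5$, and their first correction is one PN order higher, at $v^7$.

Combining (6), Table 1, the tail factors and the expansion of (11), we find

$$\boxed{\begin{aligned}
W_S={}&\tfrac13dv^2+\Big[\tfrac{644\nu-269}{126}d-\tfrac{235}{63}\delta s\Big]v^4\\
&+\Big[\big(\pi-\tfrac i6-\tfrac{2i}3\ln2\big)d+\tfrac{145}{42}\delta s^2-\tfrac{13}{21}sd-\tfrac17\delta d^2\Big]v^5\\
&+\Big[\tfrac{(19416+105092\nu)\delta s-(13341-37103\nu+106727\nu^2)d}{4536}+\tfrac12s^2d\Big]v^6+O(v^7).
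\end{aligned}}\tag{12}$$

The last line is new. It consists of the next-to-next-to-leading spin-orbit term and the first cubic term.

As is customary, we define the recoil velocity as minus the radiated momentum divided by $m_1+m_2$. Integrating (4) by parts from the infinite past gives

$$V_x+iV_y=\tfrac{16}5\nu^2v^7e^{i\psi}W .$$

The terms discarded in this integration are suppressed by $v^5$ and do not affect (12). For equal masses the spin-independent part vanishes, leaving

$$|V|=\frac{|a_1-a_2|}{30}v^9\Big\{1-\tfrac{18}7v^2+\big[3\pi-\tfrac{13}{14}(a_1+a_2)\big]v^3+\big[\tfrac38(a_1+a_2)^2-\tfrac{57257}{8064}\big]v^4+O(v^5)\Big\}.\tag{13}$$

Three comments follow. Firstly, symmetry allows a term $(a_1-a_2)^3$ in (13), but its coefficient vanishes. By (8) and (11), the equal-mass diagram is $|a_1-a_2|$ times a function of $a_1+a_2$ at the leading PN order of every power of the spins.

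Secondly, the inspiral counterpart of $c_2/c_1$ is $-\frac{13}{14}v^3$ at leading order, with the sign found by Rezzolla et al. (2008). This term belongs to the sector on which Racine et al. (2009) and Cho et al. (2021) disagree. Equation (12) determines that sector independently for aligned spins, although we have not compared it term by term with either paper.

Thirdly, the new order matters in the late inspiral. For $a_1=-a_2=1$ and $v^2=1/6$, it lowers $|V|$ from 7.6 to 6.4 km/s. Both values are far below the total kick of about 450 km/s, which is produced mostly at merger. Equation (13) cannot be extrapolated to that regime. Indeed, its cubic term has the opposite sign to the corresponding term in the total-kick fit of I26.

We now turn to the final spin on the diagonal $a_1=a_2=s$, which contains both extremes of the diagram. Take consecutive triples of the runs at $s\simeq-0.8,-0.6,-0.2,0.2,0.6,0.8,0.9,0.97$. Their second divided differences give:

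| Mean $s$ | −0.53 | −0.20 | 0.20 | 0.53 | 0.77 | 0.89 |
|---|---:|---:|---:|---:|---:|---:|
| $-1/a''_{\rm fin}$ | 25.0 | 20.5 | 14.8 | 10.1 | 7.0 | 5.4 |

These values lie close to a straight line. We therefore adopt the empirical ansatz $a''_{\rm fin}=-p_2/(p_3-s)$, which integrates to

$$\boxed{a_{\rm fin}=p_0+p_1s-p_2\Big[s+(p_3-s)\ln\Big(1-\frac s{p_3}\Big)\Big].}\tag{14}$$

An unweighted least-squares fit gives $p_3=1.269\pm0.003$. Rounding this value and refitting the other coefficients, we obtain

$$p_0=0.686454,\qquad p_1=0.305835,\qquad p_2=0.07084,\qquad p_3=1.27 .\tag{15}$$

Table 2 compares (14) with three published formulas, which on the diagonal read

$$\begin{aligned}
\text{H13:}\quad&0.686402+0.30660s-0.02684s^2-0.00980s^3-0.00499s^4,\\
\text{J17:}\quad&0.686370+\frac s2+\frac{-0.194186s+0.067038s^2+0.006239s^3}{1-0.486167s},\\
\text{I26:}\quad&\frac s2+\frac14\big(2.745811-0.775098s-0.113350s^2-0.037128s^3-0.014675s^4\big).
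\end{aligned}$$

**Table 2.** Final spins from H13. The column $\Delta$ is the change between their two highest resolutions, and the last four columns are data minus formula. These five columns are in units of $10^{-6}$.

| $s$ | $a_{\rm fin}$ | $\Delta$ | Eq. (14) | J17 | H13 | I26 |
|---:|---:|---:|---:|---:|---:|---:|
| −0.899569 | 0.392748 | 12 | −8 | 47 | 7 | 343 |
| −0.7997602 | 0.4268932 | 3 | −9 | 4 | −107 | 225 |
| −0.5999316 | 0.4942327 | 3 | 9 | −1 | −40 | 165 |
| −0.4375690 | 0.547851 | 20 | 35 | 48 | 109 | 176 |
| −0.1999802 | 0.6242202 | 6 | −12 | 50 | 135 | 71 |
| 0 | 0.686445 | 52 | −9 | 75 | 43 | −8 |
| 0.200035 | 0.7464314 | 10 | −21 | 46 | −141 | −63 |
| 0.5999635 | 0.857808 | 15 | 14 | −33 | −119 | 311 |
| 0.7998737 | 0.907526 | 14 | 9 | −28 | 113 | 514 |
| 0.849826 | 0.919088 | 30 | 6 | −14 | 131 | 473 |
| 0.8997371 | 0.930212 | 23 | −5 | −5 | 86 | 342 |
| 0.9495863 | 0.940852 | 29 | −9 | 4 | −43 | 95 |
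| 0.969504 | 0.944964 | 11 | −1 | 12 | −121 | −40 |
| rms | | 22 | **14** | 36 | 101 | 270 |

Equation (14) has the smallest rms residual, although it uses four coefficients where the others use five. The comparison with H13 involves essentially the same data. J17 and I26 were calibrated on broader sets, so a fairer measure against them is our leave-one-out error. For the linearized fit this is $1.9\times10^{-5}$ (rms), about half the residual of J17. The two excluded runs have residuals of $-3.5\times10^{-5}$ and $9\times10^{-5}$, well inside their resolution differences. We have not evaluated the surrogate models or the formula of Hofmann et al. (2016).

Refitting the quartic formulas cannot close the gap, as de la Vallée Poussin's alternation argument shows. Take the six runs at $s_j\simeq-0.9,-0.8,-0.2,0.6,0.85,0.97$, and let $w_j=\prod_{k\ne j}(s_j-s_k)^{-1}$. These weights alternate in sign, and their magnitudes are $2.92,\ 4.09,\ 2.43,\ 6.45,\ 11.04,\ 5.85$.

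The weights form a fifth divided difference, so they annihilate every polynomial of degree at most four. The sum $\sum w_je_j$ over the residuals $e_j$ is therefore the same for all such polynomials. Evaluating it with the H13 column gives

$$\max_j|e_j|\ \ge\ \frac{|\sum w_je_j|}{\sum|w_j|}\simeq\frac{3708}{32.78}\times10^{-6}>1.1\times10^{-4}.\tag{16}$$

This is three times the largest residual of (14). The bound applies, for any choice of coefficients, to the forms used by Rezzolla et al. (2008), H13, Healy et al. (2014) and I26.

At $s=\mp1$, equations (14) and (15) give

$$a_{\rm fin}^{\min}=0.35807\pm0.00002,\qquad a_{\rm fin}^{\max}=0.95106\pm0.00002 .\tag{17}$$

These are standard errors of the four-parameter fit. They are conditional on the ansatz and on the spin definition of H13. Both values differ by $3\times10^{-4}$ from the H13 extrapolations, $0.35777$ and $0.951383(85)$. The maximum agrees with that implied by J17, while the minimum is higher by $1.3\times10^{-4}$.

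To cover the whole diagram, one may add to (14) the term $-0.0037\,d^2$ fitted by I26. We claim no gain in accuracy away from the diagonal.

## 4. CONCLUSIONS

We have extended both spin diagrams beyond quadratic order. Equation (12) completes the spin dependence of the inspiral recoil through 2.5PN order for aligned spins and any mass ratio. Equation (11) gives its leading term at every order in spin, and shows that for equal masses all these terms are linear in $a_1-a_2$ at fixed $a_1+a_2$.

For equal masses and equal spins, the empirical formula (14) describes the final spin to within the resolution differences of the simulations. It gives the range $0.35807\le a_{\rm fin}\le0.95106$, compared with $0.3471\le a_{\rm fin}\le0.9591$ in Rezzolla et al. (2008).

The work falls short of improving the total kick and its maximum, for which numerical fits and surrogates remain the best available description. We also have no dynamical explanation for the logarithm in (14).
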